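\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{Private Submodular Maximization with Matroid Constraints\\ by Reweighting Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rafiey and Yoshida gave a differentially private $(1-1/\e)$-approximation for maximizing a monotone submodular function under a matroid constraint, and a second algorithm that needs an almost cubic number of function evaluations. We prove both results, with a smaller additive error, by one short argument. The algorithm keeps a weight on every base and repeatedly multiplies it by a linear upper bound on the value of that base. The analysis compares the weight of an optimal base with the total weight. It uses no covering of the matroid polytope, no continuous greedy trajectory, and no estimate of the multilinear extension. A variant runs in polynomial time at the price of more evaluations.
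\end{abstract}

\section{Introduction}

A function $F\colon 2^E\to\mathbb{R}$ is \emph{submodular} if an element is worth no more when added to a set than when added to any of its subsets. Coverage, information gain and influence all behave this way. For monotone $F$ and a matroid constraint, polynomially many evaluations give a $(1-1/\e)$-approximation~\cite{CCPV11}, and no better constant is possible~\cite{NW78}. When $F$ is computed from personal records, however, the chosen set may reveal something about them.

\begin{example}[Placing Clinics]\label{ex:clinics}
A health authority may open one clinic in each of $r$ districts. Each of $m$ patients reports the sites that he or she can reach, and $F_D(S)$ is the fraction of patients who can reach a site in $S$. The chosen sites will be public, but the reports should stay private. Changing one report changes each value of $F_D$ by at most $1/m$.
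\end{example}

\emph{Differential privacy} asks that the distribution of the output barely change when one record does. It leads to the following problem.

\begin{problem}\label{problem}
A dataset $D$ determines a monotone submodular function $F_D\colon 2^E\to[0,1]$ of sensitivity at most $\Delta$, available through an evaluation oracle. The bound $\Delta$ and a matroid $\mathcal{M}=(E,\mathcal{I})$ are public. Privately find $S\in\mathcal{I}$ whose value is close to $\OPT=\max_{I\in\mathcal{I}}F_D(I)$.
\end{problem}

We write $n=|E|$ and $r$ for the rank. We assume $n\ge2$ and $r\ge1$, since otherwise there is only one base. The normalization to $[0,1]$ is the one used in both algorithms of Rafiey and Yoshida, whose main result is as follows.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{RY20}}]\label{thm:RY}
Let $\epsilon>0$.
\begin{itemize}
\item[(a)] Some $(\epsilon r^2)$-differentially private algorithm finds, with high probability, a set $S\in\mathcal{I}$ with
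\[
F_D(S)\ge\Bigl(1-\frac1\e\Bigr)\OPT-O\Bigl(\sqrt\epsilon+\frac{\Delta rn\ln n}{\epsilon^3}\Bigr).
\]
\item[(b)] With $\ln(n/\epsilon)$ in place of $\ln n$ in the error, $O(rn^2\ln(n/\epsilon))$ evaluations suffice.
\end{itemize}
\end{theorem}

\subsection{Our Contributions}

\noindent\textbf{A short proof.} For $\epsilon>1$ every base satisfies Theorem~\ref{thm:RY}, because $\OPT\le1$. For $\epsilon\le1$ both parts follow from the next theorem, whose second error term is smaller by a factor $r/\epsilon^{3/2}$.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1]$, an $(\epsilon r^2)$-differentially private algorithm makes $O(rn\ln n\cdot\min\{n,1/\sqrt\epsilon\})$ evaluations of $F_D$ and, with probability at least $1-2/n^2$, returns a base $S$ with
\[
F_D(S)\ge\Bigl(1-\frac1\e\Bigr)\OPT-O\Bigl(\sqrt\epsilon\cdot\OPT+\frac{\Delta n\ln n}{\epsilon^{3/2}}\Bigr).
\]
\end{theorem}

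The idea is this. The marginal values at any set $R$ define an affine function $u_R$ that bounds $F_D$ from above. We keep a weight on each base, let $x$ be the weighted mean of the bases, draw \emph{one} random set $R$ from $x$, and multiply the weight of each base $B$ by $u_R(\one_B)$. The weight of an optimal base is multiplied by at least $\OPT$. The total weight is multiplied by $u_R(x)$, which in expectation is at most about $\e/(\e-1)$ times the value of a base obtained by rounding $x$. One weight cannot overtake the total, so some rounded base is good. For privacy we simply add noise to the oracle's answers.

Beyond basic properties of submodular functions, the proof uses two textbook facts: symmetric exchange for bases and composition of private algorithms.

\medskip
\noindent\textbf{Running time.} Theorems~\ref{thm:RY} and~\ref{thm:main} bound evaluations, not time. Our algorithm stores a number for each base and can take exponential time. So can both algorithms of~\cite{RY20}. They construct an $(\epsilon/\sqrt n)$-covering of the matroid polytope, which for $\epsilon<1$ needs a separate point for each base. Section~\ref{sec:time} changes only the update rule and obtains the following.

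\begin{theorem}\label{thm:poly}
For every $\epsilon\in(0,1]$, an $(\epsilon r^2)$-differentially private algorithm makes $O(rn\ln n/\epsilon)$ evaluations, runs in time $\mathrm{poly}(n,1/\epsilon)$ in the real-number model, and with probability at least $1-2/n^2$ returns a base of value at least $(1-1/\e)\OPT-O(\sqrt\epsilon+\Delta n\ln n/\epsilon^3)$.
\end{theorem}

This gives Theorem~\ref{thm:RY}(a) in polynomial time, and part (b) as well when $\epsilon\ge1/n$. It is not needed for Theorem~\ref{thm:main}.

\subsection{Related Works}

\noindent\textbf{Private maximization.} The exponential mechanism~\cite{MT07}, applied to all bases, meets the error bound in (a) but evaluates every base. The difficulty is therefore to use few evaluations. Mitrovic et al.~\cite{MBKK17} did so with ratio $1/2$. Rafiey and Yoshida~\cite{RY20} run continuous greedy with directions drawn from a covering. For (b) they also divide the covering into layers and estimate the sizes of the layers. Their results on $k$-submodular functions are separate and are not treated here.

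Sadeghi and Fazel~\cite{SF21} gave another private continuous method, with a ratio that depends on the curvature. It relies on exact evaluation of the multilinear extension (see~\cite{ZM26}). Chaturvedi et al.~\cite{CNZ21} treat sums of individual submodular functions under approximate privacy. They estimate the extension by sampling, and reach ratio $1-1/\e-O(\eta)$ with $\tilde O(nr^3/\eta^5)$ evaluations.

\medskip
\noindent\textbf{Non-private maximization.} Besides continuous greedy, there are local search algorithms~\cite{FW14,BF24,Terao26} and the recent Poisson process of Ganz Rozenman et al.~\cite{GKSS26}. Given only an oracle for $F$, their bounds for ratio $1-1/\e-\eta$ grow at least polynomially in $1/\eta$. The lossless versions in~\cite{CCPV11,FW14} cost far more than $rn^2$ evaluations when $r$ is large. Adding noise to these algorithms therefore does not directly give (b), which allows only a logarithmic dependence on $1/\epsilon$.

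\medskip
\noindent\textbf{Sources of the ideas.} The bound $u_R$ is from Nemhauser et al.~\cite{NWF78}. The differential identity in Lemma~\ref{lem:probe} is the Poisson clock argument of Calinescu et al.~\cite{CCPV07}, and running past time $1$ is an idea of Feldman et al.~\cite{FNS11}. Exponential weighting over time appears in Filmus and Ward~\cite{FW14} and in Zhang et al.~\cite{ZDCHY22}. The latter feed such randomized gradients to gradient ascent, and theirs is the closest scheme to ours that we know. The telescoping of the total weight is that of Cover's universal portfolios~\cite{Cover91}. Lemmas~\ref{lem:round} and~\ref{lem:noise} are known, and we include their proofs. What we have not seen before is the use of the bounds $u_R$ as multiplicative factors, together with Lemma~\ref{lem:product}.

\section{Preliminaries}

We write $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$, and $\one_S$ for the indicator vector of $S$. We drop the subscript $D$ when the dataset is fixed.

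\subsection{Submodular Functions}

Put $F(i\mid S)=F(S+i)-F(S)$. The function $F$ is monotone and submodular if and only if $F(i\mid S)\ge F(i\mid S')\ge0$ for all $S\subseteq S'$ and all $i$. For $R\subseteq E$ define the affine function
\[
u_R(x)=F(R)+\sum_{i\in E}x(i)\,F(i\mid R).
\]
Adding the elements of a set $B$ to $R$ one at a time shows that
\begin{equation}\label{eq:upper}
u_R(\one_B)\ge F(R\cup B)\ge F(B).
\end{equation}

For $y\in[0,1]^E$, the notation $R\sim y$ means that $R$ contains each $i$ independently with probability $y(i)$. The \emph{multilinear extension} is $f(y)=\E_{R\sim y}F(R)$. It appears only in the analysis.

\begin{proposition}[\cite{CCPV11}]\label{prop:f}
We have $0\le\partial_if\le F(\{i\})$ and $(1-y(i))\,\partial_if(y)=\E_{R\sim y}F(i\mid R)$. Moreover, $f$ is convex along every direction $\one_{\{i\}}-\one_{\{j\}}$.
\end{proposition}

\begin{proof}
Multilinearity gives $\partial_if(y)=\E_{R\sim y}[F(R+i)-F(R-i)]$. The term in brackets lies in $[0,F(\{i\})]$ and is independent of the event $i\notin R$, which proves the first two claims. The last holds because $\partial_i^2f=0$ and, by submodularity, $\partial_i\partial_jf\le0$.
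\end{proof}

\subsection{Matroids and Base Polytopes}

Let $\cB$ be the set of bases, so that $|\cB|\le n^r$, and let $\cP=\mathrm{conv}\{\one_B:B\in\cB\}$. The coordinates of any point of $\cP$ sum to $r$. By monotonicity we can fix a base $B^*$ with $F(B^*)=\OPT$. The \emph{symmetric exchange property}~\cite{Brualdi69} says that distinct bases $B,B'$ have elements $i\in B\setminus B'$ and $j\in B'\setminus B$ for which both $B-i+j$ and $B'-j+i$ are bases.

\begin{lemma}[Swap rounding~\cite{CVZ10}]\label{lem:round}
Given $x\in\cP$ as a convex combination of bases, one can draw a base $S=\mathrm{Round}(x)$ with $\E F(S)\ge f(x)$ without evaluating $F$.
\end{lemma}

\begin{proof}
Take two distinct bases $B,B'$ of the combination, with coefficients $\lambda,\lambda'>0$, and a symmetric exchange $i,j$. With probability $\lambda'/(\lambda+\lambda')$ replace $B$ by $B-i+j$, and otherwise replace $B'$ by $B'-j+i$. The point moves by a mean-zero multiple of $\one_{\{i\}}-\one_{\{j\}}$, so by convexity the expectation of $f$ does not decrease. After at most $r$ moves the two bases coincide, and we merge them. Continue until one base remains.
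\end{proof}

\subsection{Differential Privacy}

Two datasets are \emph{neighbors} if they differ in one record. The sensitivity bound means that $|F_D(S)-F_{D'}(S)|\le\Delta$ for all $S$ and all neighbors $D,D'$. An algorithm is \emph{$\epsilon$-differentially private} if passing to a neighbor multiplies the probability of any set of outputs by at most $\e^\epsilon$. By \emph{basic composition}~\cite{DR14}, if each of $T$ steps is $\epsilon_0$-differentially private given the outputs of the earlier steps, then any function of all the outputs is $(T\epsilon_0)$-differentially private.

Let $\mathcal{N}_b$ be the distribution on $\mathbb{R}^d$ with density proportional to $\exp(-\|z\|_\infty/b)$. For $b=0$ it is the point mass at $0$.

\begin{lemma}[\cite{HT10,SU16}]\label{lem:noise}
Let $b>0$ and $z\sim\mathcal{N}_b$. If $\|q_D-q_{D'}\|_\infty\le\Delta'$ for all neighbors $D,D'$, then $q_D+z$ is $(\Delta'/b)$-differentially private. Also, $\Pr[\|z\|_\infty>2b\ln(2^d/\beta)]\le\beta$ for every $\beta>0$.
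\end{lemma}

\begin{proof}
By the triangle inequality, the two output densities differ by a factor of at most $\e^{\Delta'/b}$. The normalizing constant of $\mathcal{N}_b$ is proportional to $b^d$, so $\E\exp(\|z\|_\infty/(2b))=2^d$. Now apply Markov's inequality.
\end{proof}

\section{Differentially Private Reweighting Algorithm}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Put
\[
\theta=\frac1{4n},\qquad s=1+\theta,\qquad \mu=\frac\theta5=\frac1{20n}.
\]
For $x\in\cP$, the random set $\mathrm{Probe}(x)$ is drawn in two steps. First choose $\tau\in[0,s]$ with density $\e^\tau/(\e^s-1)$. Then draw $R\sim y_\tau$, where $y_\tau(i)=1-\e^{-\tau x(i)}$.

\begin{algorithm}[ht]
\caption{Differentially Private Reweighting}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} an oracle for $F$, the bound $\Delta$, the matroid $\mathcal{M}$, and $\epsilon\in(0,1]$.
\STATE $\delta\gets\sqrt\epsilon+\mu$, \ $T\gets\lceil(r+2)\ln n/\delta\rceil$, \ $b\gets2T\Delta/(\epsilon r^2)$, \ and $w(B)\gets1$ for all $B\in\cB$.
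\FOR{$t=1$ to $T$}
\STATE $x_t\gets\sum_Bw(B)\one_B\big/\sum_Bw(B)$. (If all weights are zero, take any base.)\label{line:mean}
\STATE Draw $S_t\gets\mathrm{Round}(x_t)$ and $R_t\gets\mathrm{Probe}(x_t)$ independently.
\STATE Add $z_t\sim\mathcal{N}_b$ to the vector $\bigl(F(S_t),\,F(R_t),\,(F(i\mid R_t))_{i\in E}\bigr)\in\mathbb{R}^{n+2}$ and clip each entry to $[0,1]$. Call the result $(v_t,a_t,g_t)$, and put $\tilde u_t(x)=a_t+\langle g_t,x\rangle$.\label{line:query}
\STATE $w(B)\gets w(B)\cdot\tilde u_t(\one_B)$ for all $B\in\cB$.\label{line:update}
\ENDFOR
\STATE \textbf{Output:} a base $S_t$ with the largest $v_t$.
\end{algorithmic}
\end{algorithm}

\subsection{Approximation Guarantee}

The first lemma is where $1-1/\e$ arises. It yields slightly more, and the surplus $\mu$ is what keeps the number of rounds bounded as $\epsilon\to0$.

\begin{lemma}\label{lem:probe}
Let $\sigma=1-\e^{-s}$ and $\alpha=1-1/\e+\mu$. Then $\alpha\le\sigma\le1$, and for $x\in\cP$ and $R=\mathrm{Probe}(x)$,
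\[
\sigma\,\E\,u_R(x)\le f(x)+(\sigma-\alpha)\OPT.
\]
\end{lemma}

\begin{proof}
Let $\psi(\tau)=f(y_\tau)$. Since $\frac{d}{d\tau}y_\tau(i)=x(i)(1-y_\tau(i))$, Proposition~\ref{prop:f} gives $\E[u_R(x)\mid\tau]=\psi(\tau)+\psi'(\tau)$. Hence
\[
\sigma\,\E\,u_R(x)=\e^{-s}\int_0^s\bigl(\e^\tau\psi(\tau)\bigr)'\,d\tau\le f(y_s).
\]
The function $a\mapsto1-\e^{-sa}-a$ has maximum $(\theta-\ln(1+\theta))/s\le\theta^2/2$, so $y_s(i)\le x(i)+\theta^2/2$. If $y_s(i)>0$, then $i$ lies in a base, and so $\partial_if\le F(\{i\})\le\OPT$. As $f$ is monotone,
\[
f(y_s)\le f(x)+\frac{n\theta^2}{2}\OPT=f(x)+\frac\theta8\OPT.
\]
Finally, $\theta\le1/8$ gives $\sigma-(1-1/\e)=(1-\e^{-\theta})/\e\ge8\theta/(9\e)\ge\theta/8+\theta/5$. That is, $\sigma-\alpha\ge\theta/8$.
\end{proof}

Next we dispose of the noise. Put
\[
\nu=2b\ln(2^{n+2}n^2T),\qquad\xi=(r+1)\nu.
\]
By Lemma~\ref{lem:noise} and a union bound, with probability at least $1-1/n^2$ we have $\|z_t\|_\infty\le\nu$ for all $t$. The noise is independent of the other random choices, so we may draw it first. \emph{Fix such a value of the noise for the rest of this subsection.} Clipping cannot increase an error, and therefore
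\begin{equation}\label{eq:noise}
|\tilde u_t(x)-u_{R_t}(x)|\le\xi\quad\text{for all }x\in\cP.
\end{equation}
Likewise, the output has value at least $\max_tF(S_t)-2\nu\ge\max_tF(S_t)-\xi$.

The second lemma says that a large product of the numbers $\tilde u_t(x_t)$ forces a good base. It holds for any rule that computes $x_t\in\cP$ from the earlier rounds. Only $c=0$ is needed in this section.

\begin{lemma}\label{lem:product}
Let $0\le\Gamma<\OPT/8$, $c\ge0$ and $K>0$. If every run satisfies $\prod_{t=1}^T(c+\tilde u_t(x_t))\ge K$, then
\[
\Pr\Bigl[\max_tF(S_t)<\Bigl(1-\frac1\e\Bigr)\OPT-\Gamma\Bigr]\le\frac{\bigl(c+\xi+(1-\mu)\OPT-\Gamma\bigr)^T}{K}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\mu\OPT+\Gamma$ and $V=(1-1/\e)\OPT-\Gamma=\alpha\OPT-\gamma$. Note that $\OPT\le2V$. Let $X_t=c+\tilde u_t(x_t)$ if $F(S_t)<V$, and $X_t=0$ otherwise.

Condition on the rounds before $t$, and let $p=\Pr[F(S_t)\ge V]$. By Lemma~\ref{lem:round},
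\[
f(x_t)\le\E F(S_t)\le(1-p)V+p\,\OPT\le(1+p)V,
\]
so $(1-p)f(x_t)\le V$. Multiplying the inequality of Lemma~\ref{lem:probe} by $1-p$ gives
\[
\sigma(1-p)\,\E\,u_{R_t}(x_t)\le V+(\sigma-\alpha)\OPT=\sigma\OPT-\gamma\le\sigma(\OPT-\gamma).
\]
Since $S_t$ and $R_t$ are independent, \eqref{eq:noise} now shows that $\E X_t\le c+\xi+\OPT-\gamma$.

This holds for every history, so $\E\prod_tX_t\le(c+\xi+\OPT-\gamma)^T$. If $F(S_t)<V$ for all $t$, then $\prod_tX_t\ge K$. Markov's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:utility}
With probability at least $1-1/n^2$, Algorithm~\ref{alg:main} returns a base of value at least $(1-1/\e)\OPT-O(\sqrt\epsilon\,\OPT+\xi)$.
\end{theorem}

\begin{proof}
Let $\Gamma=\sqrt\epsilon\,\OPT+2\xi$. If $\Gamma\ge\OPT/8$, every base satisfies the claim. So assume $\Gamma<\OPT/8$, which implies $\xi<\OPT$ and $\delta<1$.

In round $t$ the weight of $B^*$ is multiplied by at least $\OPT-\xi>0$, by \eqref{eq:upper} and \eqref{eq:noise}. The total weight is multiplied by exactly $\tilde u_t(x_t)$, because $\tilde u_t$ is affine and $x_t$ is the weighted mean. The total starts at $|\cB|\le n^r$ and ends no lower than the weight of $B^*$. Hence
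\[
\prod_{t=1}^T\tilde u_t(x_t)\ge n^{-r}(\OPT-\xi)^T.
\]
Apply Lemma~\ref{lem:product} with $c=0$. As $\xi+(1-\mu)\OPT-\Gamma=(1-\delta)\OPT-\xi\le(1-\delta)(\OPT-\xi)$, the probability that no $S_t$ reaches $(1-1/\e)\OPT-\Gamma$ is at most $n^r(1-\delta)^T\le n^{-2}$. Selecting the output loses at most $\xi$ more.
\end{proof}

\subsection{Privacy Analysis}

\begin{theorem}\label{thm:privacy}
Algorithm~\ref{alg:main} is $(\epsilon r^2)$-differentially private.
\end{theorem}

\begin{proof}
Only Line~\ref{line:query} reads the data. The distribution of $(S_t,R_t)$ depends only on the earlier noisy answers. Given $(S_t,R_t)$, each entry of the queried vector changes by at most $2\Delta$ between neighbors. By Lemma~\ref{lem:noise}, each round is private with parameter $2\Delta/b=\epsilon r^2/T$, and composition over $T$ rounds gives the claim. (If $\Delta=0$, neighbors give identical answers.)
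\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Theorem~\ref{thm:privacy}. We have $T=O(r\ln n/\delta)$ and $1/\delta\le\min\{20n,1/\sqrt\epsilon\}$. Each round makes at most $n+2$ evaluations, which gives the stated count. Since $\ln T=O(\ln n)$, we have $\nu=O(bn)$, and thus
\[
\xi=O(rbn)=O\Bigl(\frac{\Delta nT}{\epsilon r}\Bigr)=O\Bigl(\frac{\Delta n\ln n}{\epsilon^{3/2}}\Bigr).
\]
The bound on the noise and Theorem~\ref{thm:utility} each fail with probability at most $1/n^2$.
\end{proof}

\begin{remark}
For part (a) of Theorem~\ref{thm:RY} alone, one can take $s=1$ and $\mu=0$. Then $y_s\le x$, and the proof of Lemma~\ref{lem:probe} ends at its first display. The algorithm still makes only $O(rn\ln n/\sqrt\epsilon)$ evaluations.
\end{remark}

\begin{example}[Placing Clinics, continued]
In Example~\ref{ex:clinics} we have $\Delta=1/m$. For an overall privacy parameter $\epsilon_0\le1$, take $\epsilon=\epsilon_0/r^2$. The error due to privacy is then $O(r^3n\ln n/(m\epsilon_0^{3/2}))$, compared with $O(r^7n\ln n/(m\epsilon_0^3))$ in Theorem~\ref{thm:RY}.
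\end{example}

\section{Improving the Running Time}\label{sec:time}

The weights served only to make the product in Lemma~\ref{lem:product} large. The portfolio update of Helmbold et al.~\cite{HSSW98}, followed by a projection as in Koolen et al.~\cite{KWK10}, does this more slowly but stores only $x_t$.

In this section we ignore elements that lie in no base, whose coordinates are always zero. Put $\eta=\sqrt\epsilon$ and $T=\lceil(r+2)\ln n/\epsilon\rceil$, and define $b,\nu,\xi$ from this $T$ as before. Choose one base through each element and let $x_1$ be their average, so that $x_1(i)\ge1/n$. Replace Lines~\ref{line:mean} and~\ref{line:update} of Algorithm~\ref{alg:main} by
\begin{equation}\label{eq:update}
h_t=\frac{g_t}{1+\tilde u_t(x_t)},\qquad
\hat x_t(i)=x_t(i)\,\e^{\eta h_t(i)},\qquad
x_{t+1}=\mathop{\mathrm{argmin}}_{x\in\cP}\sum_ix(i)\ln\frac{x(i)}{\hat x_t(i)}.
\end{equation}

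We cite two algorithmic results, which are used only for the running time. For any positive $\hat x_t$, the minimizer in \eqref{eq:update} can be computed with $\mathrm{poly}(n)$ arithmetic operations and independence tests~\cite{GGJ16}. Within the same bound, any point of $\cP$ can be written as a convex combination of polynomially many bases~\cite{Cunningham84}, as Lemma~\ref{lem:round} requires. A sample of $\mathcal{N}_b$ is a uniform point of $[-1,1]^d$ multiplied by a Gamma variable of shape $d+1$ and scale $b$. Each round therefore takes polynomial time.

The following standard regret bound is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:regret}
Every run of the rule \eqref{eq:update} satisfies $\prod_t(1+\tilde u_t(x_t))\ge\e^{-2\eta T}\prod_t(1+\tilde u_t(\one_{B^*}))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The proof of Theorem~\ref{thm:privacy} is unchanged, and there are at most $(n+2)T$ evaluations. Fix the noise as before and let $\Gamma=6\eta+2\xi$. Again we may assume $\Gamma<\OPT/8$. Put $A=1+\OPT-\xi\in(1,2]$. By Lemma~\ref{lem:regret}, \eqref{eq:upper} and \eqref{eq:noise}, we can apply Lemma~\ref{lem:product} with $c=1$ and $K=\e^{-2\eta T}A^T$. Since
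\[
1+\xi+(1-\mu)\OPT-\Gamma\le A-6\eta\le\e^{-3\eta}A,
\]
the probability that no $S_t$ reaches $(1-1/\e)\OPT-\Gamma$ is at most $\e^{-\eta T}\le n^{-2}$. Finally, $\nu=O(b(n+\ln(1/\epsilon)))=O(bn/\epsilon)$, so $\xi=O(\Delta n\ln n/\epsilon^3)$.
\end{proof}

\section{Conclusion}

Multiplying the weight of each base by a sampled upper bound on its value gives the ratio $1-1/\e$ with $O(rn^2\ln n)$ evaluations. The rule tolerates inexact answers, so privacy follows by adding noise. We do not know whether polynomial running time and this number of evaluations can be achieved together for every $\epsilon<1/n$.

\appendix
\section{Missing Proof from Section~\ref{sec:time}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Every $x_t$ is positive, because $\cP$ contains a positive point and $a\ln a$ has slope $-\infty$ at $0$. The coordinates of $\one_{B^*}-x_{t+1}$ sum to zero. Thus first-order optimality of $x_{t+1}$ in that direction, followed by $a\ln(a/a')\ge a-a'$, gives
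\[
\sum_{i\in B^*}\ln\frac{x_{t+1}(i)}{\hat x_t(i)}\ \ge\ \sum_ix_{t+1}(i)\ln\frac{x_{t+1}(i)}{\hat x_t(i)}\ \ge\ r-\sum_i\hat x_t(i).
\]
We have $0\le h_t(i)\le1$ and $\langle h_t,x_t\rangle\le1$. Since $\e^a\le1+a+a^2$ on $[0,1]$, it follows that $\sum_i\hat x_t(i)\le r+\eta\langle h_t,x_t\rangle+\eta^2$. Substituting the definition of $\hat x_t$ on the left of the display, we get
\[
\eta\,\langle h_t,\one_{B^*}-x_t\rangle\le\eta^2+\sum_{i\in B^*}\ln\frac{x_{t+1}(i)}{x_t(i)}.
\]
Sum over $t$. The logarithms telescope to at most $r\ln n\le\eta^2T$, so $\sum_t\langle h_t,\one_{B^*}-x_t\rangle\le2\eta T$. The lemma follows because $\ln a\le a-1$ gives
\[
\ln\frac{1+\tilde u_t(\one_{B^*})}{1+\tilde u_t(x_t)}\le\langle h_t,\one_{B^*}-x_t\rangle.\qedhere
\]
\end{proof}

\end{document}
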